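\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{question}{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\title[Boundaries of systolic groups via convex covers]
{Hereditary asphericity of boundaries of systolic groups via convex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Osajda's theorem that $7$-systolic groups have
strongly hereditarily aspherical ideal boundaries. The required covers in
the Hilbert cube are written down explicitly and consist of convex sets.
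The proof applies to all hyperbolic systolic groups, which answers a
question of Osajda.
\end{abstract}

\maketitle

\section{Introduction}

Systolic complexes, studied by Januszkiewicz and \'Swi\k{a}tkowski
\cite{JS1} and by Haglund \cite{Hag}, are a simplicial counterpart of
nonpositively curved spaces. The stronger condition of $7$-systolicity
forces Gromov hyperbolicity, and it is satisfied by groups of arbitrarily
large cohomological dimension \cite{JS1}. The purpose of this paper is to
give a simple proof of the following theorem of Osajda
\cite[Theorem 4.2]{O1}.

\begin{thmA}[Corollary \ref{seven} in Section \ref{gro}]
If $G$ is a $7$-systolic group, then its ideal boundary $\partial G$ is
strongly hereditarily aspherical.
\end{thmA}

This property, due to Daverman \cite{Da}, asks for arbitrarily fine open
covers in the Hilbert cube all of whose partial unions are aspherical (see
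Section \ref{sha}).

The proof in \cite{O1} uses the projection lemma for systolic complexes,
together with $7$-largeness, to construct maps between consecutive
combinatorial spheres. One shows that these maps contract distances and
that preimages of subcomplexes are aspherical. One then identifies the
inverse limit with the Gromov boundary, and applies a criterion of Daverman
for inverse limits \cite[Proposition 1]{Da}. The same scheme is used for
some weakly systolic groups in \cite[Section 8]{O2}.

We use neither the projections, nor an inverse system, nor Daverman's
criterion. In Section \ref{covers} we show that it is enough to have maps
from a compactum into a systolic complex under which balls of radius $2$
have small preimages. The maps need not be related to each other. Their
barycentric coordinates embed the compactum in the Hilbert cube, where
linear inequalities define a cover whose nerve is a full subcomplex of the
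systolic complex. In Section \ref{gro} we obtain such maps on the Gromov
boundary from a partition of unity. Since $7$-systolicity is needed only to
know that the group is hyperbolic, we get more.

\begin{thmB}[Theorem \ref{main} in Section \ref{gro}]
Let a hyperbolic group $G$ act geometrically on a contractible flag
simplicial complex whose finite full subcomplexes are aspherical. Then
$\partial G$ is strongly hereditarily aspherical. In particular, this holds
for every hyperbolic systolic group.
\end{thmB}

This answers the question at the end of \cite[Section 4]{O1}. The criterion
of Section \ref{covers} applies also to the boundaries that Osajda and
Przytycki \cite{OP} constructed for arbitrary systolic groups.

\begin{thmC}[Theorem \ref{systolic} in Section \ref{sys}]
The systolic boundary of every systolic group is strongly hereditarily
aspherical.
\end{thmC}

We know of no earlier proof of Theorem B or Theorem C. Osajda and
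\'Swi\k{a}tkowski \cite[Theorems G and H]{OS} proved that these boundaries
contain no $2$-disk, and noted that hereditary asphericity was known only
for some hyperbolic systolic groups.

\subsection{Sources of the ideas}
That the asphericity of the boundary should come from that of full
subcomplexes is the idea of \cite[Lemma 3.4]{O1}, and Proposition
\ref{crit} plays the role of Daverman's criterion. Realizing a complex as
the nerve of a family of convex sets is a classical device. Lemma
\ref{maps} is a standard argument of coarse geometry, in the spirit of
Bestvina and Mess \cite{BM} and of Guilbault and Moran \cite{GM}; we prove
it in full.

\section{Preliminaries}

\subsection{Simplicial complexes}
Let $X$ be a connected simplicial complex, and let $d$ be the path metric
on its $1$-skeleton, with edges of length $1$. The complex $X$ is
\emph{flag} if any finitely many pairwise adjacent vertices span a simplex.
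A subcomplex is \emph{full} if it contains each simplex of $X$ whose
vertices it contains. For a vertex $v$, the \emph{ball} $B_r(v)$ is the
full subcomplex on the vertices $w$ with $d(v,w)\leq r$. The \emph{open
star} $\st(v)$ is the set of points of $X$ whose barycentric coordinate at
$v$ is positive. Note that $\st(w)\subset B_2(v)$ whenever $d(v,w)\leq 1$.

All maps between spaces are continuous. A space, connected or not, is
\emph{aspherical} if every map to it from a sphere of dimension at least
$2$ is null-homotopic.

The \emph{nerve} of a finite family of sets $(U_v)_{v\in T}$ is the complex
whose simplices are the nonempty $\sigma\subset T$ with
$\bigcap_{v\in\sigma}U_v\neq\emptyset$. We use the classical nerve theorem.

\begin{thm}[{\cite[Corollary 4G.3]{Hat}}]\label{nerve}
Let $(U_v)_{v\in T}$ be a finite open cover of a metrizable space $Y$, in
which all nonempty intersections of members are contractible. Then $Y$ is
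homotopy equivalent to the nerve of the cover.
\end{thm}

\subsection{Systolic complexes and groups}
Let $k\geq 6$. A flag complex is \emph{$k$-large} if none of its full
subcomplexes is a cycle of length less than $k$. A complex is
\emph{$k$-systolic} if it is connected, simply connected, and the links of
all its nonempty simplices are $k$-large. \emph{Systolic} means
$6$-systolic, so $7$-systolic complexes are systolic. A \emph{geometric}
action is a properly discontinuous and cocompact action by automorphisms on
a locally finite complex; such a complex has finite dimension. A group is
\emph{$k$-systolic} if it acts geometrically on a $k$-systolic complex.

Theorem A requires only the following basic facts, on which \cite{O1} also
relies.

\begin{thm}[Januszkiewicz--\'Swi\k{a}tkowski]\label{JS}
Let $X$ be a systolic complex of finite dimension.
\begin{enumerate}
\item $X$ is flag and contractible
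\cite[Proposition 1.4 and Theorem 4.1]{JS1}.
\item Full subcomplexes of $X$ are aspherical \cite[Lemma 4.4]{JS2}.
\item If $X$ is $7$-systolic, then $X^{(1)}$ is Gromov hyperbolic
\cite[Theorem 2.1]{JS1}.
\end{enumerate}
\end{thm}

Here (2) follows at once from (1). Links in a full subcomplex are full
subcomplexes of links in $X$, hence are $6$-large, and so the universal
cover of each component is systolic.

\subsection{Strongly hereditarily aspherical compacta}\label{sha}
Following \cite{Da}, a compact metric space $Z$ is called \emph{strongly
hereditarily aspherical} if there is an embedding of $Z$ in the Hilbert
cube $Q$ with the following property. For every $\epsilon>0$, one can cover
$Z$ by a family of open subsets of $Q$ of diameter less than $\epsilon$, so
that every subfamily has aspherical union. As $Q$ is compact, the choice of
a compatible metric on $Q$ does not matter.

\section{Convex covers}\label{covers}

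In this section we prove the criterion from which all our results follow.

\begin{prop}\label{crit}
Let $X$ be a connected flag complex whose finite full subcomplexes are
aspherical, and let $Z$ be a compact metric space. Suppose that there are
maps $f_n\colon Z\to X$, $n\geq 1$, such that
\begin{equation}\label{small}
\sup_{v\in X^{(0)}}\diam f_n^{-1}(B_2(v))\longrightarrow 0
\quad\text{as } n\to\infty .
\end{equation}
Then $Z$ is strongly hereditarily aspherical.
\end{prop}

\begin{proof}
We may assume that $Z$ is nonempty. Let $V_n$ be the set of vertices whose
open stars meet $f_n(Z)$. It is finite, because $f_n(Z)$ is compact. We
take as our Hilbert cube
\[
Q=\prod_{n\geq 1}[0,1]^{V_n},\qquad\text{with the metric}\qquad
\rho(x,y)=\sup_{n\geq 1,\ v\in V_n}\frac{|x_{n,v}-y_{n,v}|}{n}.
\]
Balls for $\rho$ are convex. Send $z\in Z$ to the point of $Q$ whose
coordinate $z_{n,v}$ is the barycentric coordinate of $f_n(z)$ at $v$. This
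map is injective by \eqref{small}, so it is an embedding, and we regard $Z$
as a subset of $Q$. By uniform continuity, \eqref{small} holds for the
metric $\rho$ too.

Given $\epsilon>0$, fix $n>1/\epsilon$ such that all the sets
$f_n^{-1}(B_2(v))$ have $\rho$-diameter less than $\epsilon$. For each
$v\in V_n$ choose a point $p^v\in Z$ with $f_n(p^v)\in\st(v)$, and put
\[
U_v=\bigl\{x\in Q :\ \rho(x,p^v)<\epsilon,\ \text{ and }
x_{n,v}>x_{n,w}\text{ for all } w\in V_n \text{ with } d(v,w)\geq 2\bigr\}.
\]
The sets $U_v$ are open and convex, of diameter at most $2\epsilon$. They
have three further properties.

\smallskip
(a) \emph{They cover $Z$.} Let $z\in Z$ and let $f_n(z)\in\st(v)$. Then
$\rho(z,p^v)<\epsilon$ by the choice of $n$, and $z_{n,v}>0=z_{n,w}$
whenever $d(v,w)\geq 2$. Hence $z\in U_v$.

\smallskip
(b) \emph{If $d(v,w)\geq 2$, then $U_v\cap U_w=\emptyset$.} Indeed, we have
$x_{n,v}>x_{n,w}$ on $U_v$ and $x_{n,w}>x_{n,v}$ on $U_w$.

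\smallskip
(c) \emph{If $\sigma\subset V_n$ spans a simplex of $X$, then
$\bigcap_{v\in\sigma}U_v\neq\emptyset$.} Pick $u\in\sigma$. Let $x\in Q$ be
obtained from $p^u$ by replacing its component in $[0,1]^{V_n}$ with the
indicator function of $\sigma$. Let $v\in\sigma$. Both $f_n(p^u)$ and
$f_n(p^v)$ lie in $B_2(v)$, so
\[
\rho(x,p^v)\leq\max\{1/n,\ \rho(p^u,p^v)\}<\epsilon .
\]
If $d(v,w)\geq 2$, then $w\notin\sigma$, so $x_{n,v}=1>0=x_{n,w}$. Hence
$x\in U_v$.

\smallskip
Let $T\subset V_n$. Since $X$ is flag, (b) and (c) say that the nerve of
$(U_v)_{v\in T}$ is the full subcomplex of $X$ on the vertex set $T$.
Nonempty intersections of the sets $U_v$ are convex, hence contractible. By
Theorem \ref{nerve}, the union $\bigcup_{v\in T}U_v$ is homotopy equivalent
to this full subcomplex, and so it is aspherical.
\end{proof}

\section{Gromov boundary}\label{gro}

In this section a hyperbolic group $G$ acts geometrically on a contractible
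simplicial complex $X$. Then $X^{(1)}$ is quasi-isometric to $G$, so it is
hyperbolic, and its Gromov boundary $\partial X$ is homeomorphic to
$\partial G$. Fix a positive integer $\delta$ such that each side of a
geodesic triangle in $X^{(1)}$ lies within $\delta$ of the other two.

We recall the description of $\partial X$ from \cite[Chapter III.H.3]{BH}.
Fix a vertex $o$, and let $S_n$ be the finite set of vertices at distance
$n$ from $o$. Geodesic rays $\gamma$ in $X^{(1)}$ starting at $o$ form a
closed, hence compact, subset $\mathcal R$ of $\prod_n S_n$. Two rays are
equivalent if $d(\gamma(t),\gamma'(t))$ is bounded. The boundary
$\partial X$ is the set of equivalence classes $[\gamma]$. It is a compact
metrizable space, and $\gamma\mapsto[\gamma]$ is continuous. We fix a
compatible metric $\dist$ on $\partial X$.

Rays $\gamma,\gamma'\in\mathcal R$ have the usual fellow traveller
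property:
\begin{equation}\label{fellow}
d(\gamma(n),\gamma'(n))\leq R\ \text{ and }\ t<n-R-\delta
\quad\Longrightarrow\quad d(\gamma(t),\gamma'(t))\leq 2\delta .
\end{equation}
Indeed, $\gamma(t)$ is more than $\delta$ away from a geodesic between
$\gamma(n)$ and $\gamma'(n)$. So it is within $\delta$ of some
$\gamma'(s)$, and then $|s-t|\leq\delta$. In particular, equivalent rays
are $2\delta$-close at all times.

\begin{lem}\label{close}
For any $R,\epsilon>0$, the following holds for all sufficiently large $n$.
If $\gamma,\gamma'\in\mathcal R$ and $d(\gamma(n),\gamma'(n))\leq R$, then
$\dist([\gamma],[\gamma'])<\epsilon$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $\gamma_i,\gamma_i'$ at times
$n_i\to\infty$. After passing to a subsequence, they converge to rays
$\gamma,\gamma'$ with $\dist([\gamma],[\gamma'])\geq\epsilon$. But
\eqref{fellow} gives $d(\gamma(t),\gamma'(t))\leq 2\delta$ for all $t$, so
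$[\gamma]=[\gamma']$.
\end{proof}

\begin{lem}\label{maps}
There are a constant $L$ and maps $f_n\colon\partial X\to X$ such that
$f_n([\gamma])\in B_L(\gamma(n))$ for all $\gamma\in\mathcal R$ and
$n\geq 1$.
\end{lem}

\begin{proof}
Let $P$ be the Rips complex whose simplices are the sets of vertices of $X$
of diameter at most $4\delta$. We first find a map $h\colon P\to X$ and a
constant $r$ such that
\begin{equation}\label{control}
h(\sigma)\subset B_r(v)\quad
\text{for every simplex $\sigma$ of $P$ and every vertex $v$ of $\sigma$.}
\end{equation}
The complex $X$ is contractible, its balls are compact, and it has finitely
many orbits of vertices. Hence for each $s$ there is $s'\geq s$ such that
every ball $B_s(v)$ can be contracted to a point in $B_{s'}(v)$. Let $h$ be
the identity on vertices. Suppose that $h$ is defined on $P^{(k)}$ and
satisfies \eqref{control} there with a constant $r_k$. If $\sigma$ is a
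$(k+1)$-simplex and $v$ is one of its vertices, then
$h(\partial\sigma)\subset B_s(v)$ for $s=r_k+4\delta$. Extend $h$ to a map
$\sigma\to B_{s'}(v)$. Then \eqref{control} holds on $P^{(k+1)}$ with
$r_{k+1}=s'+4\delta$. As $X$ has bounded valence, $P$ has finite dimension,
and the induction terminates.

Now fix $n$. For $w\in S_n$, the set
$A_w=\{[\gamma]:\gamma\in\mathcal R,\ \gamma(n)=w\}$ is compact. So for
$v\in S_n$, the set
\[
W_v=\partial X\setminus\bigcup\{A_w : w\in S_n,\ d(v,w)>2\delta\}
\]
is open. These sets cover $\partial X$: since equivalent rays are
$2\delta$-close, we have $[\gamma]\in W_{\gamma(n)}$. Let
$(\varphi_v)_{v\in S_n}$ be a partition of unity subordinate to this cover.
If $\varphi_v([\gamma])>0$, then $d(v,\gamma(n))\leq 2\delta$, so the
vertices $v$ with $\varphi_v([\gamma])>0$ span a simplex of $P$. Thus we
can define
\[
f_n(\xi)=h\Bigl(\sum_{v\in S_n}\varphi_v(\xi)\,v\Bigr),
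\]
and by \eqref{control} the lemma holds with $L=r+2\delta$.
\end{proof}

\begin{thm}\label{main}
Let a hyperbolic group $G$ act geometrically on a contractible flag
simplicial complex $X$ whose finite full subcomplexes are aspherical. Then
$\partial G$ is strongly hereditarily aspherical.
\end{thm}

\begin{proof}
Take the maps $f_n$ of Lemma \ref{maps}. If $f_n([\gamma])$ and
$f_n([\gamma'])$ lie in the same ball $B_2(v)$, then
$d(\gamma(n),\gamma'(n))\leq 2L+4$. By Lemma \ref{close} the maps $f_n$
satisfy \eqref{small}, and Proposition \ref{crit} applies to
$Z=\partial X$.
\end{proof}

\begin{cor}\label{seven}
Every hyperbolic systolic group, and in particular every $7$-systolic
group, has strongly hereditarily aspherical ideal boundary.
\end{cor}

\begin{proof}
Combine Theorems \ref{JS} and \ref{main}.
\end{proof}

\begin{rems}
\textbf{1)} The argument of \cite{O1} does not use the group action, and
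ours can also do without it. Let $X$ be a locally finite systolic complex
of finite dimension with hyperbolic $1$-skeleton. The action was used only
to construct $h$. For a simplex $\sigma$ of $P$, let $C(\sigma)$ be the
intersection of all balls of radius $4\delta$ in $X$ that contain the
vertices of $\sigma$. Nonempty intersections of balls in $X$ are convex
subcomplexes, and so are contractible (see \cite[Section 2]{OP}). Since
$C(\tau)\subset C(\sigma)$ for $\tau\subset\sigma$, induction over skeleta
gives a map $h$ with $h(\sigma)\subset C(\sigma)$. It satisfies
\eqref{control} with $r=4\delta$. Hence $\partial X$ is strongly
hereditarily aspherical.

\textbf{2)} Finite dimensional weakly systolic complexes with $SD_2^*$
links are flag and contractible, and their full subcomplexes are aspherical
(see \cite{O2} or \cite[Section 2.3]{OS}). So Theorem \ref{main} covers all
hyperbolic groups acting geometrically on such complexes.

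\textbf{3)} Our proof does not recover the description of $\partial X$ as
an inverse limit of spheres, which is used in \cite[Section 5]{O1} to study
local cut points.
\end{rems}

\section{Systolic boundary}\label{sys}

In this section, which is not needed for Theorems A and B, we drop the
assumption of hyperbolicity. Let a group $G$ act geometrically on a
systolic complex $X$. Osajda and Przytycki \cite[main theorem]{OP}
constructed a compactification $\overline X=X\cup\partial X$, where
$\partial X$ is called the \emph{systolic boundary}. The space
$\overline X$ is a compact Euclidean retract. For a compatible metric
$\dist$ on $\overline X$, it has the following properties.
\begin{enumerate}
\item[(i)] $\partial X$ is a $Z$-set. That is, it is closed, and there are
maps $\overline X\to X$ arbitrarily close to the identity (see
\cite[Section 1]{Be} for the equivalent forms of this condition).
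\item[(ii)] For every compact $K\subset X$ and every $\epsilon>0$, we have
$\diam(gK)<\epsilon$ for all but finitely many $g\in G$.
\end{enumerate}

\begin{thm}\label{systolic}
The systolic boundary $\partial X$ is strongly hereditarily aspherical.
\end{thm}

\begin{proof}
By (i) there are maps $f_n\colon\partial X\to X$ with
$\dist(f_n(\xi),\xi)<1/n$ for all $\xi$. Let $\epsilon>0$. By (ii) and
cocompactness, only finitely many balls $B_2(v)$ have diameter at least
$\epsilon$ in $\overline X$. Their union is compact and disjoint from
$\partial X$, so for large $n$ it is disjoint from $f_n(\partial X)$. For
such $n$, every set $f_n^{-1}(B_2(v))$ has diameter at most
$\epsilon+2/n$. Thus \eqref{small} holds, and we conclude by Theorem
\ref{JS} and Proposition \ref{crit}.
\end{proof}

Systolic groups belong to the larger class of asymptotically hereditarily
aspherical groups \cite{JS2,OS}. Our method leaves open the following
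variant of a problem from \cite{OS}.

\begin{question}
Does every hyperbolic asymptotically hereditarily aspherical group have
strongly hereditarily aspherical Gromov boundary?
\end{question}

\end{document}
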